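\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Exponential sums over orbits: a short proof]
{A short proof of Peluse's bound for exponential sums over orbits in $\F_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Peluse's estimate for exponential
sums over orbits of subgroups of $\GL_d(\F_p)$, with an explicit exponent.
A pigeonhole argument replaces the classification of approximate groups.
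\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be prime and write $e_p(y):=e^{2\pi iy/p}$. A theorem of Bourgain,
Glibichuk, and Konyagin~\cite{BGK} states that a subgroup $H\leq\F_p^\times$
of order at least $p^\delta$ satisfies
\begin{equation}\label{bgk}
\left|\sum_{x\in H}e_p(\xi x)\right|\leq p^{-\ve}|H|
\qquad\text{for all }\xi\in\F_p\sm\{0\},
\end{equation}
where $\ve>0$ depends only on $\delta>0$. This was extended to products of
prime fields~\cite{B1}, to arbitrary finite fields~\cite{BC}, and to finite
commutative rings~\cite{B3}. Peluse~\cite{P} then found a generalization in
which the group need not be commutative. We give an elementary proof of her
result. Throughout, hyperplanes and lines are affine.

\begin{theorem}[Peluse~\cite{P}]\label{MT}
Let $d\in\N$ and $\delta,\beta>0$. Let $\I=Hv$ be the orbit of a nonzero
vector $v\in\F_p^d$ under a subgroup $H\leq\GL_d(\F_p)$, and assume that
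\begin{itemize}
\item $\I$ has at least $p^\delta$ elements, and
\item no hyperplane contains more than $|\I|^{1-\beta}$ of them.
\end{itemize}
Then, for some $\ve>0$ depending only on $d$, $\delta$, and $\beta$,
\begin{equation}\label{goal}
\left|\sum_{x\in\I}e_p(\xi\cdot x)\right|\leq p^{-\ve}|\I|
\qquad\text{for all }\xi\in\F_p^d\sm\{0\}.
\end{equation}
\end{theorem}

Our proof gives $\ve=\exp(-cd^2/(\delta\beta)^2)$ for an absolute constant
$c$. The case $d=\beta=1$ is (\ref{bgk}).

We keep the outline of~\cite{P}. If (\ref{goal}) fails, then the frequencies
at which the sum is large give rise to an approximate group. A growth theorem
finds a line, or a large part of one, in this approximate group, and this
contradicts Parseval's identity. In~\cite{P}, the approximate group lies in
the affine group and comes from the noncommutative Balog-Szemer\'edi-Gowers
Theorem. The growth theorem there is the classification of Gill, Helfgott,
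Pyber, and Szab\'o~\cite[Theorem 2]{GH}, which rests on the product theorem
for finite simple groups of Lie type~\cite{BGT,PS} and on a study of growth in
solvable groups. Even for (\ref{bgk}), the recent account~\cite{K} uses the
sum-product theorem and two applications of the Balog-Szemer\'edi-Gowers
Theorem. We use none of these results as input. We stay inside the additive
group $\F_p^d$, where the following statement, proved in under a page, is all
the growth we need.

\begin{theorem}\label{growth}
Let $G\leq\GL_d(\F_p)$, let $K\geq1$, and let $n\geq2$ be an integer. Let
$B\subset\F_p^d$ have at least two elements. Suppose that
\begin{itemize}
\item $B+B+B-B-B-B$ is contained in a $G$-invariant set $Z$ with
$|Z|\leq K|B|$, and
\item $|G\xi|>K^{2n}$ for every $\xi\in\F_p^d\sm\{0\}$.
\end{itemize}
Then some line through the origin contains at least $p^{1-d/n}$ points of
$B-B$.
\end{theorem}

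Theorem~\ref{growth} descends from a step in proofs of the sum-product theorem
of Bourgain, Katz, and Tao~\cite{BKT}: if the set of ratios $(B-B)/(B-B)$ is
closed under $t\mapsto t+1$, then it is all of $\F_p$. See Tao and
Vu~\cite[Section 2.8]{TV} and Glibichuk and Konyagin~\cite[Section 3]{GK}.
Under the name of pivoting, this idea was extended to abelian groups of
automorphisms by Helfgott~\cite[Section 3]{H} and by Gill and
Helfgott~\cite{GH}. The closest result we know of for nonabelian groups is the
affine conjugating trick of Eberhard, Murphy, Pyber, and
Szab\'o~\cite[Lemma 1.8]{EMPS}, which requires the group to be quasirandom.
Our version of pivoting has two features that we have not seen elsewhere. We
only take ratios of \emph{parallel} vectors. These are scalars, so they
commute with $G$, and the structure of $G$ becomes irrelevant. We also follow
many ratios with a \emph{common} denominator, which makes the denominator
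negligible in the final count.

Section~\ref{prelims} contains the Fourier analysis. In Section~\ref{aprxgp},
we construct the sets $B$ and $Z$. Theorem~\ref{growth} is proved in
Section~\ref{lines}, which can be read on its own, and Theorem~\ref{MT} is
deduced in Section~\ref{final}.

\section{Preliminaries}\label{prelims}
For $C\subset\F_p^d$ and $m\in\N$, let $mC$ denote the $m$-fold sumset of $C$,
and let $E_m(C)$ be the number of solutions to
\[
c_1+\dots+c_m=c_{m+1}+\dots+c_{2m},\qquad c_1,\dots,c_{2m}\in C.
\]
Fix $H$, $v$, and $\I$ as in Theorem~\ref{MT}, and set
\[
\kappa:=\delta\beta,\qquad G:=\{M^T:M\in H\},\qquad
f(\xi):=\frac{1}{|\I|}\sum_{x\in\I}e_p(\xi\cdot x).
\]
Then $f$ is $G$-invariant and $|f|\leq f(0)=1$. The two hypotheses on $\I$
will be used only through their consequence
\begin{equation}\label{nc}
|\I\cap P|\leq p^{-\kappa}|\I|\qquad\text{for every hyperplane }P.
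\end{equation}
Since $p$ parallel hyperplanes cover $\F_p^d$, this forces $\kappa\leq1$. Both
observations in the next lemma come from~\cite{P}, and we include their short
proofs.

\begin{lemma}\label{basic}
If $\xi,\eta\in\F_p^d$ and $\xi\neq0$, then
\[
|G\xi|\geq p^\kappa\qquad\text{and}\qquad
\sum_{t\in\F_p}|f(\eta+t\xi)|^2\leq p^{1-\kappa}.
\]
\end{lemma}
\begin{proof}
Choose $M\in H$ uniformly at random, so that $Mv$ is uniform on $\I$. The
event $M^T\xi=\xi$ has probability $1/|G\xi|$. It implies the event
$\xi\cdot Mv=\xi\cdot v$, which has probability at most $p^{-\kappa}$ by
(\ref{nc}). This proves the first bound. For the second, orthogonality of
characters and (\ref{nc}) give
\[
\sum_{t\in\F_p}|f(\eta+t\xi)|^2
=\frac{p}{|\I|^2}\sum_{\substack{x,y\in\I\\ \xi\cdot x=\xi\cdot y}}
e_p(\eta\cdot(x-y))\leq p^{1-\kappa}.\qedhere
\]
\end{proof}

Next, we select a set of large frequencies. Pigeonholing over moments of $f$
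goes back to~\cite{BGK}, and the use of H\"older's inequality below is a
standard way to find additive relations among large Fourier coefficients; see
Shkredov~\cite{Sh} and \cite[Section 4.6]{TV}.

\begin{lemma}\label{spec}
Suppose that $0<\alpha<1/2$ and $J\in\N$ satisfy $(2\alpha)^J\leq p^{-d}$.
Then there is a $G$-invariant set $A\subset\F_p^d$, containing every $\xi$
with $|f(\xi)|^{2^J}>\alpha$, such that
\begin{equation}\label{Aline}
|A\cap\ell|\leq\alpha^{-1}p^{1-\kappa}\qquad\text{for every line }\ell
\end{equation}
and
\begin{equation}\label{energy}
E_m(C)\geq\alpha^{2m+1}\frac{|C|^{2m}}{|A|}
\qquad\text{for all }C\subset A\text{ and }m\in\N.
\end{equation}
\end{lemma}
\begin{proof}
The moments $N_k:=\sum_{\xi}|f(\xi)|^{2k}$ lie between $1$ and $p^d$. Hence
$N_{2k}\geq2\alpha N_k$ for some $k\in\{1,2,4,\dots,2^{J-1}\}$, as otherwise
$N_{2^J}<(2\alpha)^JN_1\leq1$. Fix such a $k$ and put
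\[
A:=\{\xi\in\F_p^d:|f(\xi)|^{2k}>\alpha\}.
\]
This set is $G$-invariant, and it contains the required frequencies because
$2k\leq2^J$. As $|f|^2>\alpha$ on $A$, Lemma~\ref{basic} gives (\ref{Aline}).
Also, $2\alpha N_k\leq N_{2k}\leq|A|+\alpha N_k$, so that
$N_k\leq\alpha^{-1}|A|$.

Let $\nu$ be the distribution of $\sum_{i=1}^k(x_i-y_i)$, where the $x_i$ and
$y_i$ are independent and uniform on $\I$. Then
$\sum_x\nu(x)e_p(\xi\cdot x)=|f(\xi)|^{2k}$, so $\nu\leq p^{-d}N_k$ everywhere
by Fourier inversion. Given $C\subset A$, set
$S(x):=\sum_{\xi\in C}e_p(\xi\cdot x)$. We have
\[
\alpha|C|\leq\sum_{\xi\in C}|f(\xi)|^{2k}=\sum_x\nu(x)S(x),
\]
and so, by H\"older's inequality and orthogonality,
\[
(\alpha|C|)^{2m}\leq\sum_x\nu(x)|S(x)|^{2m}
\leq\frac{N_k}{p^d}\sum_x|S(x)|^{2m}=N_kE_m(C).
\]
Inserting $N_k\leq\alpha^{-1}|A|$ yields (\ref{energy}).
\end{proof}

\section{An approximate group}\label{aprxgp}
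The following proposition is a variant of the Balog-Szemer\'edi-Gowers
Theorem~\cite{Go}. The set $B$ is chosen by dependent random choice, as in
Schoen's proof of that theorem~\cite{Sc}; see also~\cite[Section 2]{K}.
Although $B$ need not be $G$-invariant, the set $Z$ involves no choices and so
inherits the linear symmetries of $A$. We make no attempt to optimize the
exponents.

\begin{proposition}\label{bsg}
Let $0<\alpha<1/25$, and let $A\subset\F_p^d$ be a nonempty $G$-invariant set
satisfying (\ref{Aline}) and (\ref{energy}). Then there are a set $B\subset A$
and a $G$-invariant set $Z\supset3B-3B$ such that
\[
|B|\geq\alpha^7|A|,\qquad |Z|\leq\alpha^{-85}|A|,\qquad\text{and}\qquad
|Z\cap\ell|\leq\alpha^{-86}p^{1-\kappa}
\]
for every line $\ell$.
\end{proposition}
\begin{proof}
Write $\Lambda(\mathbf{x}):=x_1+x_2+x_3-x_4-x_5-x_6$ for
$\mathbf{x}\in(\F_p^d)^6$. Let $R(z)$ be the number of pairs
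$(\mathbf{a},\mathbf{a}')\in A^6\times A^6$ with
$\Lambda(\mathbf{a}-\mathbf{a}')=z$, and define
\[
Z:=\{z\in\F_p^d:R(z)\geq\alpha^{85}|A|^{11}\}.
\]
This set is $G$-invariant because $A$ is. We have $\sum_zR(z)=|A|^{12}$.
Fixing eleven of the twelve variables and applying (\ref{Aline}) to the last
shows that $\sum_{z\in\ell}R(z)\leq\alpha^{-1}p^{1-\kappa}|A|^{11}$. The
bounds on $|Z|$ and $|Z\cap\ell|$ follow.

To construct $B$, let $A_w:=A\cap(A+w)$, so that $|A_w|$ is the number of ways
to write $w$ as a difference of two elements of $A$. Call $(a,a')\in A\times A$
\emph{bad} if $|A_{a-a'}|<\alpha^6|A|$, and let $u_w$ be the number of bad
pairs in $A_w\times A_w$. A pair $(a,a')\in A\times A$ lies in $A_w\times A_w$
for exactly $|A_{a-a'}|$ values of $w$, so $\sum_wu_w\leq\alpha^6|A|^3$.
Moreover, $\sum_w|A_w|=|A|^2$, and $\sum_w|A_w|^2=E_2(A)\geq\alpha^5|A|^3$ by
(\ref{energy}). Thus,
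\[
\sum_w\left(|A_w|^2-24u_w-\alpha^6|A||A_w|\right)
\geq(\alpha^5-25\alpha^6)|A|^3>0.
\]
Choose $w$ for which the summand is positive, and put $W:=A_w$. Then
$|W|>\alpha^6|A|$, and $W\times W$ contains fewer than $|W|^2/24$ bad pairs.
Let $B$ be the set of $b\in W$ such that $(b,c)$ is bad for at most $|W|/12$
elements $c\in W$. By Markov's inequality, $|B|\geq|W|/2\geq\alpha^7|A|$.

It remains to show that $\Lambda(\mathbf{b})\in Z$ for each
$\mathbf{b}\in B^6$. Let $C$ be the set of $c\in W$ for which none of
$(b_1,c),\dots,(b_6,c)$ is bad. Then $|C|\geq|W|/2\geq\alpha^7|A|$, so by
(\ref{energy}) there are $E_3(C)\geq\alpha^{49}|A|^5$ tuples
$\mathbf{c}\in C^6$ with $\Lambda(\mathbf{c})=0$. For each of them, at least
$(\alpha^6|A|)^6$ pairs $(\mathbf{a},\mathbf{a}')\in A^6\times A^6$ satisfy
$\mathbf{a}-\mathbf{a}'=\mathbf{b}-\mathbf{c}$. Every such pair determines
$\mathbf{c}$ and has $\Lambda(\mathbf{a}-\mathbf{a}')=\Lambda(\mathbf{b})$.
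Hence $R(\Lambda(\mathbf{b}))\geq\alpha^{49+36}|A|^{11}$, as required.
\end{proof}

\section{Lines in approximate groups}\label{lines}
In this section, $G$, $K$, $n$, $B$, and $Z$ are as in Theorem~\ref{growth}.
The key point is that $n$ multiples of a vector can be moved from $2B-2B$ back
into $B-B$ simultaneously, by changing the vector but not the multipliers. No
constant is lost in doing so, and the step can therefore be repeated as often
as we like.

\begin{lemma}\label{return}
Let $t_1,\dots,t_n\in\F_p$. If there is a $\xi\neq0$ with $t_i\xi\in2B-2B$ for
all $i$, then there is an $\eta\neq0$ with $t_i\eta\in B-B$ for all $i$.
\end{lemma}
\begin{proof}
Translating $B$ does not change any of the sets $mB-mB$, so we may assume that
$0\in B$. Then $B\subset3B-2B\subset Z$. For $g\in G$, put $B_g:=B\cap gB$.
All of the sets $gB$ lie in $Z$, so the Cauchy-Schwarz inequality, applied to
$\sum_g1_{gB}$, gives
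\[
(|G||B|)^2\leq|Z|\sum_{g,h\in G}|gB\cap hB|=|Z||G|\sum_{g\in G}|B_g|.
\]
The average of $|B_g|$ is therefore at least $|B|^2/|Z|\geq K^{-2}|Z|$, and by
convexity,
\begin{equation}\label{volume}
\sum_{g\in G}|B_g|^n\geq K^{-2n}|G||Z|^n>|\Stab_G(\xi)||Z|^n,
\end{equation}
where the last step uses $|G\xi|>K^{2n}$.

Now consider the boxes
\[
Q_g:=(t_1g\xi+B_g)\times\dots\times(t_ng\xi+B_g),\qquad g\in G.
\]
They lie in the Cartesian power $Z^n$, because
\[
t_ig\xi+B_g\subset g(t_i\xi+B)\subset g(3B-2B)\subset Z.
\]
By (\ref{volume}), some point belongs to $Q_g$ for more than $|\Stab_G(\xi)|$
elements $g$. Among these are $g$ and $h$ with $\eta:=g\xi-h\xi\neq0$. Since
$Q_g$ meets $Q_h$, we have $t_i\eta\in B_h-B_g\subset B-B$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $T$ be the set of $(t_1,\dots,t_n)\in\F_p^n$ for which some $\xi\neq0$
satisfies $t_1\xi,\dots,t_n\xi\in B-B$. Then $T$ contains $0$ and, since
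$|B|\geq2$, also $(1,0,\dots,0)$. If $t_i\xi$ and $t_j\xi$ lie in $B-B$, then
$(t_i+t_j)\xi\in2B-2B$. As $B-B\subset2B-2B$, Lemma~\ref{return} shows that
$T$ is closed under adding one coordinate to another. Because $p$ is prime,
these operations generate $\SL_n(\F_p)$, which acts transitively on
$\F_p^n\sm\{0\}$ for $n\geq2$. Hence $T=\F_p^n$. Counting the tuples that
correspond to each $\xi$, we obtain
\[
p^n\leq\sum_{\xi\neq0}|(B-B)\cap\F_p\xi|^n
\leq p^d\max_{\xi\neq0}|(B-B)\cap\F_p\xi|^n,
\]
and the theorem follows on taking $n$th roots.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{final}
We return to the notation of Section~\ref{prelims}, and set
\[
n:=\left\lceil\frac{2d}{\kappa}\right\rceil\geq2,\qquad
\gamma:=\frac{\kappa}{200n},\qquad
J:=\left\lceil\frac{2d}{\gamma}\right\rceil,\qquad
\alpha:=p^{-\gamma}.
\]

First suppose that $p>25^{1/\gamma}$. Then $\alpha<1/25$ and
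$(2\alpha)^J\leq\alpha^{J/2}\leq p^{-d}$. Let $A$ be given by
Lemma~\ref{spec}, and let $B$ and $Z$ be given by Proposition~\ref{bsg}. We
claim that $A=\{0\}$.

If not, then $A$ contains a nonzero $G$-orbit, so $|A|\geq p^\kappa$ by
Lemma~\ref{basic}, and $|B|\geq p^{\kappa-7\gamma}>1$. We have $|Z|\leq K|B|$
with $K:=\alpha^{-92}$, and
\[
K^{2n}=p^{184n\gamma}<p^\kappa\leq|G\xi|\qquad\text{for all }\xi\neq0.
\]
So Theorem~\ref{growth} applies. Since $B-B\subset Z$, it produces a line
$\ell$ with
\[
p^{1-\kappa/2}\leq p^{1-d/n}\leq|Z\cap\ell|\leq p^{1-\kappa+86\gamma}.
\]
This is false because $86\gamma<\kappa/2$, which proves the claim. By
Lemma~\ref{spec}, every $\xi\neq0$ therefore satisfies
$|f(\xi)|\leq p^{-\gamma/2^J}$.

Now suppose that $p\leq25^{1/\gamma}$, and let $\xi\neq0$. By (\ref{nc}), the
proportion of pairs $(x,y)\in\I\times\I$ with $\xi\cdot x\neq\xi\cdot y$ is at
least $1-2^{-\kappa}\geq\kappa/2$. Using $\sin(\pi/p)\geq2/p$, we get
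\[
1-|f(\xi)|^2=\frac{1}{|\I|^2}\sum_{x,y\in\I}
2\sin^2\left(\frac{\pi\,\xi\cdot(x-y)}{p}\right)\geq\frac{4\kappa}{p^2},
\]
and so $|f(\xi)|\leq e^{-2\kappa/p^2}\leq p^{-\kappa/p^3}$.

Thus (\ref{goal}) holds for every prime $p$ with
\[
\ve=\min\left(\gamma2^{-J},\ \kappa25^{-3/\gamma}\right).
\]
Since $1/\gamma\leq600d/\kappa^2$, this is at least $\exp(-cd^2/\kappa^2)$ for
an absolute constant $c$.\qed

\end{document}
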